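\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1truein]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\LWM}{{\rm LW}^{\rm M}}
\newcommand{\LWO}{{\rm LW}^{\rm OPT}}

\title{Deterministic Clinching Auctions for Private Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give deterministic truthful auctions that approximate the optimal liquid welfare within a constant factor when both valuations and budgets are private. Dobzinski and Paes Leme (2014) asked for a constant factor in multi-unit auctions. Lu and Xiao (2015) obtained the factor 34 by randomization, but the best deterministic factors for $n$ buyers have remained $O(\log n)$ for concave valuations and $O(\log^2 n)$ for subadditive valuations. For concave valuations, we achieve $(3+\sqrt5)/2<2.62$ for divisible goods under arbitrary convex packing constraints. We achieve the same factor, up to $\varepsilon$ and in polynomial time, for indivisible goods under polymatroid constraints. For multi-unit auctions with subadditive valuations, we achieve $3+\varepsilon$. We also show that no deterministic truthful auction achieves $3/2$, even for two additive buyers. Our approach is to run a polyhedral clinching auction among virtual buyers and use it only to set prices.
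\end{abstract}

\section{Introduction}
Clinching auctions are the main tool for selling to budget-constrained buyers. Dobzinski et al.~\cite{DLN} adapted the auction of Ausubel~\cite{Aus} to budgets, Goel et al.~\cite{GMP} extended it to polymatroids, and Hirai and Sato~\cite{HS} extended it further to indivisible goods. These auctions are truthful and Pareto optimal. They also obtain half of the optimal {\it liquid welfare} (LW), which is the sum over the buyers of value capped by budget~\cite{DL,Sato,HS}.

These results assume that the seller knows the budgets and that each buyer has a single value per unit. If the budgets are private~\cite{DLN}, or if marginal values may decrease~\cite{GMP}, then no deterministic truthful auction is Pareto optimal. One may still hope to approximate the optimal LW. For a single divisible good and $n$ buyers with private budgets, Dobzinski and Paes Leme~\cite{DL} gave a deterministic truthful auction with ratio $O(\log n)$ for concave valuations and $O(\log^2 n)$ for subadditive valuations. Their main open problem was whether a constant ratio is possible, even for additive valuations.

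Lu and Xiao~\cite{LX} answered this question for randomized auctions. They combined random sampling with two variants of the Vickrey auction and obtained $1/34$ of the optimal LW in expectation. For deterministic auctions, to our knowledge, the logarithmic ratios of~\cite{DL} have not been improved. We show that a constant ratio is possible without randomization.

\subsubsection*{Our Contributions}
In all of the following results, valuations and budgets are private, and $\varepsilon>0$ is arbitrary. Table~\ref{table} compares them with earlier bounds.

First, we consider the environment of Hirai and Sato~\cite{HS}, that is, indivisible goods under a polymatroid constraint, and allow arbitrary concave valuations. We give a deterministic truthful mechanism with ratio $(3+\sqrt5)/2+\varepsilon$ (Theorem~\ref{thm:LW}). It runs in time polynomial in the number of buyers and goods.

Second, for divisible goods we obtain the ratio $(3+\sqrt5)/2$ under any compact, convex and down-closed constraint (Theorem~\ref{thm:convex}). This covers a single good, polymatroids, and general packing constraints such as link capacities in a network.

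Third, for a single good, divisible or not, we give a deterministic truthful mechanism with ratio $3+\varepsilon$ for subadditive valuations (Theorem~\ref{thm:subadd}). This is the most general class of multi-unit valuations in~\cite{DL}, so their question has a positive deterministic answer for all of their classes. For arbitrary monotone valuations, a lottery over two deterministic truthful mechanisms has ratio $4+\varepsilon$.

Finally, no deterministic truthful mechanism has ratio $3/2$, even for two additive buyers of a divisible good (Theorem~\ref{thm:lower}). The previous lower bound was $4/3$~\cite{DL}. We do not determine the optimal constants.

\begin{table}[ht]
\centering\small
\begin{tabular}{llccc}
\hline
Valuations & Environment & Deterministic~\cite{DL} & Randomized~\cite{LX} & This paper\\
\hline
concave & one divisible good & $O(\log n)$ & 34 & $2.619$\\
concave & convex packing & -- & -- & $2.619$\\
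concave & integer polymatroid & -- & -- & $2.619$\\
subadditive & one good & $O(\log^2 n)$ & 34 & $3+\varepsilon$\\
monotone & one good & -- & 34 & $4+\varepsilon$\\
\hline
\end{tabular}
\caption{Approximation ratios for LW with private budgets. Our mechanisms are deterministic except in the last row.}
\label{table}
\end{table}

\subsubsection*{Our Techniques}
We start from the LW analysis of Hirai and Sato~\cite{HS}, which builds on Sato~\cite{Sato} and Goel et al.~\cite{GMP}. They split each buyer into {\it virtual buyers} whose values encode her budget, and compare the clinching auction with the optimum through a chain of {\it tight sets}. Their virtual buyers appear only in the analysis. We make virtual buyers the participants of the clinching auction. They have fixed bids and no budgets, so the price at which a buyer would clinch her $r$-th unit depends only on the other buyers. Each real buyer then buys what she likes at these prices. This makes the mechanism truthful in both the valuation and the budget.

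The difficulty is then feasibility. A real buyer may get her first units cheaply and spend the savings on more units than her virtual buyers won. We prevent this by pricing the $k$-th real unit as roughly the $\lambda k$-th virtual unit. Suppose that the virtual bid for the $r$-th unit is capped at about $\phi B/r$, where $B$ is the budget. If $\phi(1-1/\lambda)\geq1$, then the real purchase lies between a $1/\lambda$ fraction of the virtual allocation and all of it. The tight sets give the ratio $\max(\lambda,1+\phi)$. The best choice is the golden ratio for $\phi$, with $\lambda=\phi^2$.

For subadditive valuations, we use only the price at which a buyer clinches her {\it first} unit in an auction of half of the supply. At these prices, all buyers but one fit into that half. The other half is kept for the remaining buyer.

\subsubsection*{Other Related Works}
With public budgets and additive valuations of one divisible good, the ratios $2$ and $(1+\sqrt5)/2$ were obtained in~\cite{DL} and~\cite{LX}, respectively. For the same valuations, Bhattacharya et al.~\cite{BCMX} handle private budgets by randomizing the payments of the clinching auction. The incentive and participation constraints then hold only in expectation. Randomized mechanisms for LW with private budgets are also known for online arrivals~\cite{EFV} and combinatorial auctions~\cite{FLP}. Outside dominant strategies, Baisa~\cite{Baisa} implements a Pareto optimal outcome by a clinching auction with proxy bidders. Kroll et al.~\cite{KST} recently showed that the standard multi-unit formats have price of anarchy about $2.188$ for LW with concave valuations.

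Several of our ingredients are known. Clinching without budgets yields Vickrey--Clarke--Groves (VCG) prices~\cite{Aus,BVSV}. Capping the demand at price $c$ by a multiple of $B/c$ underlies the uniform price auctions of~\cite{DL,LX} and first-price pacing equilibria~\cite{CKP}. Offering each agent a price computed from the others is a classical way to obtain truthfulness; see, e.g.,~\cite{Kov,Segal}. Purchase limits are used in~\cite{BGN} and, for LW in a single-parameter model, in~\cite{ZCXD}. Lu and Xiao~\cite{LX} observed that ties can destroy truthfulness when budgets are private. We avoid this by a price grid on which the buyers move in turn, as in~\cite{GMP}.

\subsubsection*{Organization of this paper}
Section~2 defines the model. Section~3 gives the mechanism for polymatroids and proves that it is truthful and feasible. Section~4 proves its tight sets lemma. Section~5 contains the LW guarantee and the lower bound. Section~6 treats convex constraints and subadditive valuations, and Section~7 lists open questions.

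\subsubsection*{Notation}
We write $[k]:=\{1,\ldots,k\}$, $x(S):=\sum_{i\in S}x_i$, and $\chi_i$ for the $i$-th unit vector. Vectors are compared coordinatewise. Let
\[
\phi:=\frac{1+\sqrt5}{2},\qquad \lambda:=\phi^2=\frac{3+\sqrt5}{2},\qquad\text{so that}\quad \lambda=1+\phi\quad\text{and}\quad\frac1\lambda+\frac1\phi=1.
\]
We fix a rational number $\gamma>1$, which may be arbitrarily close to 1. The {\it price grid} is $\Gamma:=\{0\}\cup\{\gamma^k\mid k\in\mathbb Z\}$.

\section{Our Model}
There is a set $N:=[n]$ of buyers and a public set $\mathcal X\subseteq\mathbb R^N_+$ of feasible quantity vectors. The private {\it type} of buyer $i$ consists of a budget $B_i>0$ and a non-decreasing valuation function $v_i$ of her own quantity, with $v_i(0)=0$. If she receives $x_i$ and pays $p_i$, then her utility is $v_i(x_i)-p_i$ when $p_i\leq B_i$, and $-\infty$ otherwise.

A deterministic mechanism maps reported types to $x\in\mathcal X$ and $p\in\mathbb R^N_+$. It is {\it incentive compatible} (IC) if reporting her true type maximizes the utility of each buyer, whatever the others report. It is {\it individually rational} (IR) if a true report always gives nonnegative utility. In particular, IR implies that budgets are respected. We call a mechanism {\it truthful} if it is IC and IR. A fixed probability distribution over truthful mechanisms is {\it universally truthful}.

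The {\it liquid valuation} of buyer $i$ is $\ell_i(z):=\min(v_i(z),B_i)$. For the output $x$ of a mechanism on true reports, let
\[
\LWM:=\sum_{i\in N}\ell_i(x_i),\qquad \LWO:=\sup_{o\in\mathcal X}\sum_{i\in N}\ell_i(o_i).
\]
The mechanism has {\it ratio} $\rho$ if $\LWM\geq\LWO/\rho$ for all types. If $v_i$ is concave, then so is $\ell_i$. If $v_i$ is subadditive, i.e., $v_i(a+b)\leq v_i(a)+v_i(b)$, then so is $\ell_i$. Every nonnegative concave function $\psi$ with $\psi(0)=0$ satisfies
\begin{equation}\label{eq:scale}
\psi(y)\leq\lambda\psi(x)\qquad\text{whenever }0\leq x\leq y\leq\lambda x.
\end{equation}

All of our mechanisms are truthful for the following standard reason.

\begin{lemma}\label{lem:menu}
Suppose that each buyer has a menu of pairs of a quantity and a nonnegative payment, which contains $(0,0)$ and depends only on the reports of the others. If each buyer receives a pair that maximizes her reported utility over her menu, then the mechanism is truthful.
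\end{lemma}
\begin{proof}
Every report of a buyer leads to a pair from the same menu. The true report leads to a best one, which is at least as good as $(0,0)$.
\end{proof}

In Sections~3, 4 and~5.1, the goods are indivisible and the constraint is a polymatroid. That is, $f:2^N\to\mathbb Z_+$ is a monotone submodular function with $f(\emptyset)=0$, and
\[
\mathcal X=P\cap\mathbb Z^N,\qquad P:=\{u\in\mathbb R^N_+\mid u(S)\leq f(S)\ (S\subseteq N)\}.
\]
We write $f(i)$ for $f(\{i\})$. Each $v_i:\mathbb Z_+\to\mathbb R_+$ is concave, so the marginal value $\Delta v_i(r):=v_i(r)-v_i(r-1)$ is non-increasing in $r$. We use the following classical properties of polymatroids; see Edmonds~\cite{Edm} and Schrijver~\cite[Chapter~44]{Sch}.

\begin{fact}\label{fact}
For $d\in\mathbb Z^N_+$, let $F(d):=\min_{T\subseteq N}\{f(T)+d(N\setminus T)\}$.
\begin{itemize}
\item[(i)] Every maximal element $u$ of $\{u\in P\cap\mathbb Z^N\mid u\leq d\}$ satisfies $u(N)=F(d)$.
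\item[(ii)] For each $i$, the difference $F(d+\chi_i)-F(d)$ lies in $\{0,1\}$ and is non-increasing in $d$.
\item[(iii)] For $u\in P$, the sets $S$ with $u(S)=f(S)$ are closed under union.
\end{itemize}
\end{fact}
Property (ii) is the submodularity of a matroid rank function. The matroid consists of many copies of each buyer, and a set of copies is independent if its count vector lies in $P$.

\section{Polyhedral Clinching Auctions with Private Budgets}
Our mechanism is Algorithm~\ref{alg:main}. We first define its three ingredients: a correspondence between real and virtual units, the virtual bids, and the clinching prices.

For positive integers $k$ and $r$, let
\[
g(k):=1+\lfloor\lambda(k-1)\rfloor,\qquad h(r):=1+\lfloor (r-1)/\phi\rfloor .
\]
The $k$-th real unit will be priced as the $g(k)$-th virtual unit. The first values of $g$ are $1,3,6,8,11$.

\begin{lemma}\label{lem:gh}
The following holds:
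\begin{itemize}
\item[(i)] For integers $k\geq1$ and $r\geq0$, we have $g(k)\leq r$ if and only if $k\leq\lceil r/\lambda\rceil$.
\item[(ii)] For $r\geq1$, exactly $h(r)$ numbers $k\in[r]$ satisfy $g(k)\geq r$, and $k=r$ is one of them.
\item[(iii)] For $r\geq1$, we have $\lceil r/\lambda\rceil\leq h(r)\leq r$ and $r-1\leq\phi h(r)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Both conditions are equivalent to $\lambda(k-1)<r$.

(ii) By (i), the number is $r-\lceil(r-1)/\lambda\rceil=1+\lfloor(r-1)(1-1/\lambda)\rfloor=h(r)$. Also, $g(r)\geq r$ since $\lambda\geq1$.

(iii) Since $\lambda>2>\phi$, we have $\lceil r/\lambda\rceil\leq\lceil r/2\rceil=1+\lfloor(r-1)/2\rfloor\leq h(r)$. The other inequalities follow from the definition of $h$.
\end{proof}

We split buyer $i$ into {\it virtual buyers} $(i,r)$, $r\in[f(i)]$, each of whom wants one unit. The value and the bid of $(i,r)$ are
\begin{equation}\label{eq:bid}
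\mu_i(r):=\min\Bigl(\Delta v_i(r),\frac{B_i}{h(r)}\Bigr),\qquad b_i(r):=\max\{c\in\Gamma\mid c\leq\mu_i(r)\}.
\end{equation}
Both are non-increasing in $r$, and $b_i(r)\leq\mu_i(r)\leq\gamma b_i(r)$. For $c\in\Gamma$, the {\it virtual demand} $d_i(c)$ is the number of $r\in[f(i)]$ such that $b_i(r)\geq c$ and $b_i(r)>0$. It is non-increasing in $c$, equals $d_i(0)$ for all small $c$, and is zero for all large $c$.

Think of an ascending auction on $\Gamma$ in which the buyers move from price $c$ to price $\gamma c$ in the order $n,n-1,\ldots,1$. Just before buyer $i$ moves, and if she asks for $r$ units, the demand vector $d^{i,c,r}$ is
\[
d^{i,c,r}_j:=\begin{cases}d_j(c)&\text{if }j<i,\\ r&\text{if }j=i,\\ d_j(\gamma c)&\text{if }j>i.\end{cases}
\]
The {\it clinching price} of her $r$-th virtual unit, for $r\in[f(i)]$, is
\begin{equation}\label{eq:price}
c_i(r):=\min\{c\in\Gamma\mid F(d^{i,c,r})=F(d^{i,c,r-1})+1\}.
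\end{equation}
By Fact~\ref{fact}~(ii), the condition in (\ref{eq:price}) is equivalent to $F(d^{i,c,r})-F(d^{i,c,0})=r$. The left-hand side is the clinching amount of~\cite{GMP} and~\cite[Lemma~3.1]{HS}. Thus, the condition says that buyer $i$ can take $r$ units without reducing what the others can get.

\begin{lemma}\label{lem:price}
The minimum in (\ref{eq:price}) exists, and the condition in (\ref{eq:price}) holds for $c\in\Gamma$ if and only if $c\geq c_i(r)$. The price $c_i(r)$ is non-decreasing in $r$ and independent of the report of buyer $i$.
\end{lemma}
\begin{proof}
The vector $d^{i,c,r}$ does not depend on the report of $i$. It is non-increasing in $c$ and non-decreasing in $r$. By Fact~\ref{fact}~(ii), the condition is therefore preserved when $c$ increases or $r$ decreases. It holds for large $c$, because the other demands vanish and $r\chi_i\in P$. If it holds for arbitrarily small positive $c$, then it holds for $c=0$, because the demands are constant near zero. Hence the minimum exists.
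\end{proof}

\begin{algorithm}[ht]
\caption{Polyhedral Clinching Auction with Private Budgets}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute the bids $b_i(r)$ by (\ref{eq:bid}) and the clinching prices $c_i(r)$ by (\ref{eq:price}).
\FOR{$i=1,2,\ldots,n$}
\STATE Let $\Pi_i(k):=\sum_{t=1}^{k}c_i(g(t))$ for $k=0,1,\ldots,\lceil f(i)/\lambda\rceil$.
\STATE Let $x_i$ be the largest $k\geq1$ in this range with $\Delta v_i(k)>0$, $\Delta v_i(k)\geq c_i(g(k))$ and $\Pi_i(k)\leq B_i$. If there is none, let $x_i:=0$.
\STATE Give $x_i$ units to buyer $i$ and charge $p_i:=\Pi_i(x_i)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Line~3 is well defined by Lemma~\ref{lem:gh}~(i).

\begin{theorem}\label{thm:IC}
Algorithm~\ref{alg:main} is IC and IR. Given a value oracle for $f$, it runs in time polynomial in $n$, $f(N)$, $1/(\gamma-1)$, and the encoding length of $\gamma$ and the reports.
\end{theorem}
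\begin{proof}
By Lemma~\ref{lem:price}, the menu of pairs $(k,\Pi_i(k))$ is independent of the report of $i$. Since $\Delta v_i(k)$ is non-increasing and $c_i(g(k))$ is nonnegative and non-decreasing, each condition in line~4 holds on an initial segment of the values of $k$. Thus, the first $x_i$ units are affordable and each adds nonnegative utility. If a further unit is offered, then either it is unaffordable, or neither it nor any later unit adds positive utility. Hence $x_i$ is a best choice, and Lemma~\ref{lem:menu} applies.

The price $c_i(r)$ is zero, a bid, or $\gamma$ times a bid, since $d^{i,c,r}$ changes only at such prices. There are at most $nf(N)$ bids, and each value of $F$ is found by submodular function minimization~\cite[Chapter~45]{Sch}. The remaining steps are elementary arithmetic.
\end{proof}

The buyers make their purchases independently, so feasibility needs a proof.

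\begin{theorem}\label{thm:feasible}
The output $x$ of Algorithm~\ref{alg:main} lies in $P\cap\mathbb Z^N$.
\end{theorem}

To prove this, we compare $x$ with the greedy allocation to the virtual buyers. Scan the virtual buyers with positive bids in non-increasing order of bid, breaking ties in favor of smaller $i$ and then smaller $r$. Start with $u=0$. When $(i,r)$ is scanned, {\it accept} it and add $\chi_i$ to $u$ if $u+\chi_i\in P$, and {\it reject} it otherwise. The final vector $y\in P\cap\mathbb Z^N$ is the {\it virtual allocation}. Since $P$ is down-closed, $u+\chi_i\notin P$ remains true once $(i,r)$ is rejected. Hence the accepted virtual buyers of $i$ are $(i,1),\ldots,(i,y_i)$.

\begin{lemma}\label{lem:threshold}
Let $r\in[f(i)]$ and $b_i(r)>0$. Then $y_i\geq r$ if and only if $b_i(r)\geq c_i(r)$.
\end{lemma}
\begin{proof}
At any moment of the scan, let $d_j$ be the number of scanned virtual buyers of $j$. If $u_j<d_j$, then one of them was rejected, and so $u+\chi_j\notin P$. Thus, $u$ is a maximal integer point of $P$ below $d$, and $u(N)=F(d)$ by Fact~\ref{fact}~(i).

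Let $c:=b_i(r)$. A bid exceeds $c$ if and only if it is at least $\gamma c$. By the tie-breaking rule, $d=d^{i,c,r-1}$ just before $(i,r)$ is scanned, and $d=d^{i,c,r}$ just after. Therefore, $(i,r)$ is accepted if and only if $F(d^{i,c,r})=F(d^{i,c,r-1})+1$. By Lemma~\ref{lem:price}, this means $c\geq c_i(r)$.
\end{proof}

\begin{proposition}\label{prop:sandwich}
For each $i\in N$, we have $y_i/\lambda\leq x_i\leq y_i$.
\end{proposition}
\begin{proof}
For the first inequality, assume $y_i\geq1$ and let $k:=\lceil y_i/\lambda\rceil$. Lemma~\ref{lem:gh} gives $g(k)\leq y_i$ and $k\leq h(y_i)\leq y_i$. Since $(i,y_i)$ was accepted, $b_i(y_i)>0$. By Lemmas~\ref{lem:price} and~\ref{lem:threshold},
\[
c_i(g(k))\leq c_i(y_i)\leq b_i(y_i)\leq\Delta v_i(y_i)\leq\Delta v_i(k),\qquad
\Pi_i(k)\leq k\,b_i(y_i)\leq\frac{kB_i}{h(y_i)}\leq B_i .
\]
Thus, $k$ meets the three conditions in line~4, and $x_i\geq k$.

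For the second inequality, assume $r:=x_i\geq1$. By Lemma~\ref{lem:gh}~(ii), at least $h(r)$ of the $r$ purchased units have price at least $c_i(r)$, and the last unit is among them. Line~4 therefore gives
\[
\Delta v_i(r)\geq c_i(r),\qquad \Delta v_i(r)>0,\qquad B_i\geq\Pi_i(r)\geq h(r)c_i(r).
\]
Hence $\mu_i(r)\geq c_i(r)$ and $\mu_i(r)>0$. Since $c_i(r)\in\Gamma$, we also have $b_i(r)\geq c_i(r)$ and $b_i(r)>0$. Lemma~\ref{lem:threshold} yields $y_i\geq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feasible}]
The vector $x$ is integral, and $0\leq x\leq y\in P$ by Proposition~\ref{prop:sandwich}.
\end{proof}

\section{Tight Sets Lemma}
The tight sets lemmas of~\cite{GMP} and~\cite[Theorem~4.2]{HS} describe the final allocation by a chain of tight sets indexed by prices. Our real allocation may leave goods unsold, so we state the lemma for the virtual allocation. Because the virtual buyers have no budgets, it follows from the usual analysis of the greedy algorithm.

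For a real number $c>0$, let $y^c$ be the vector $u$ after all virtual buyers with bid at least $c$ have been scanned. Let $X_c:=\{i\in N\mid y^c+\chi_i\notin P\}$.

\begin{theorem}[Tight sets lemma]\label{thm:tight}
For each $c>0$, the following holds:
\begin{itemize}
\item[(i)] $y(X_c)=f(X_c)$.
\item[(ii)] If $i\in X_c$ and $y_i\geq1$, then $b_i(y_i)\geq c$.
\item[(iii)] If $y_i<f(i)$ and $b_i(y_i+1)\geq c$, then $i\in X_c$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) By integrality, $X_c$ is the union of all sets $S$ with $y^c(S)=f(S)$. Hence $y^c(X_c)=f(X_c)$ by Fact~\ref{fact}~(iii). Since $y^c\leq y\in P$, the vectors $y$ and $y^c$ agree on $X_c$.

(ii) Since $y_i=y^c_i$, the virtual buyer $(i,y_i)$ was among those with bid at least $c$.

(iii) The virtual buyer $(i,y_i+1)$ was rejected at a moment when $u\leq y^c$. Hence $y^c+\chi_i\notin P$.
\end{proof}

We use the lemma through the following consequence. For $o\in P\cap\mathbb Z^N$, let $N^+:=\{i\mid o_i>y_i\}$ and $N^-:=\{i\mid o_i<y_i\}$, and define
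\begin{equation}\label{eq:pi}
\pi_i:=\begin{cases}b_i(y_i+1)&\text{if }i\in N^+,\\ b_i(y_i)&\text{if }i\in N^-,\\ 0&\text{otherwise}.\end{cases}
\end{equation}
This is well defined because $0\leq o_i\leq f(i)$.

\begin{corollary}\label{cor:support}
We have $\sum_{i\in N}\pi_i(o_i-y_i)\leq0$.
\end{corollary}
\begin{proof}
For each $c>0$,
\[
\sum_{i\in N^+:\,\pi_i\geq c}(o_i-y_i)\leq\sum_{i\in N^+\cap X_c}(o_i-y_i)\leq\sum_{i\in N^-\cap X_c}(y_i-o_i)\leq\sum_{i\in N^-:\,\pi_i\geq c}(y_i-o_i).
\]
The first and third inequalities follow from Theorem~\ref{thm:tight}~(iii) and~(ii), respectively. The second follows from $o(X_c)\leq f(X_c)=y(X_c)$. Integrating the two outer terms over $c\in(0,\infty)$ gives the claim.
\end{proof}

\section{Efficiency}
\subsection{Liquid Welfare Guarantee}

\begin{theorem}\label{thm:LW}
For indivisible goods under a polymatroid constraint and concave valuations, Algorithm~\ref{alg:main} is a deterministic truthful mechanism with $\LWM\geq\LWO/(\gamma\lambda)$.
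\end{theorem}

In~\cite{Sato,HS}, the loss in LW is bounded by the total payment. We use the virtual prices $\pi_i$ in place of the payments, and this reduces the proof to one inequality per buyer.

\begin{lemma}\label{lem:buyer}
Let $o\in P\cap\mathbb Z^N$, and define $\pi$ by (\ref{eq:pi}). For each $i\in N$,
\[
\ell_i(o_i)/\gamma\leq\lambda\,\ell_i(x_i)+\pi_i(o_i-y_i).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:LW}]
Truthfulness and feasibility are Theorems~\ref{thm:IC} and~\ref{thm:feasible}. Let $o$ attain $\LWO$. Summing Lemma~\ref{lem:buyer} over $i$ and applying Corollary~\ref{cor:support} gives $\LWO/\gamma\leq\lambda\LWM$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:buyer}]
We omit the subscript $i$. By Proposition~\ref{prop:sandwich} and (\ref{eq:scale}), we have $\ell(y)\leq\lambda\ell(x)$ and $v(y)\leq\lambda v(x)$. This settles the case $o=y$.

Case 1: $o>y$. The increment $\ell(y+1)-\ell(y)$ is at most $\Delta v(y+1)$. By concavity and Lemma~\ref{lem:gh}~(iii), it is also at most $B/(y+1)\leq B/h(y+1)$. Hence it is at most $\mu(y+1)\leq\gamma\pi$. By concavity again,
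\[
\ell(o)\leq\ell(y)+\gamma\pi(o-y)\leq\gamma\bigl(\lambda\ell(x)+\pi(o-y)\bigr).
\]

Case 2: $o<y$ and $v(x)<B$. Since $\pi\leq\Delta v(y)$, we have
\[
\ell(o)+\pi(y-o)\leq v(o)+\Delta v(y)(y-o)\leq v(y)\leq\lambda v(x)=\lambda\ell(x).
\]

Case 3: $o<y$ and $v(x)\geq B$. Here $\ell(x)=B$ and $\pi\leq B/h(y)\leq B$. We have $\ell(o)+\pi(y-o)\leq B+\pi(y-1)$. Indeed, this follows from $\ell(o)\leq B$ if $o\geq1$, and from $\pi\leq B$ if $o=0$. By Lemma~\ref{lem:gh}~(iii), $\pi(y-1)\leq\phi B$. Therefore,
\[
\ell(o)+\pi(y-o)\leq(1+\phi)B=\lambda\ell(x).
\]
In Cases 2 and 3, the claim follows because $\ell(o)/\gamma\leq\ell(o)$.
\end{proof}

\subsection{Lower Bound}
The lower bound $4/3$ of~\cite{DL} uses only the monotonicity of the allocation in the value. With private budgets, we can also consider a buyer whose budget just covers a price on her menu.

\begin{theorem}\label{thm:lower}
Consider two buyers with additive valuations and private budgets, and one unit of a divisible good. No deterministic truthful mechanism satisfies $\LWM\geq\frac23\LWO$ for all types.
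\end{theorem}
\begin{proof}
Suppose that such a mechanism exists. For $a>0$, let {\it type $a$} have valuation $z\mapsto az$ and budget $a$. When buyer $i$ has type $a$ and the other buyer has type $b$, denote the quantity, payment and utility of $i$ by $x_i(a,b)$, $p_i(a,b)$ and $U_i(a,b)$.

For all $a,a'>0$, we have $U_i(a,b)\geq a\,x_i(a',b)-p_i(a',b)$. This follows from IC if $p_i(a',b)\leq a$. Otherwise the right-hand side is negative, and it follows from IR. Equivalently,
\begin{equation}\label{eq:convex}
U_i(a,b)-U_i(a',b)\geq(a-a')\,x_i(a',b).
\end{equation}
Adding (\ref{eq:convex}) to its copy with $a$ and $a'$ exchanged shows that $x_i(a,b)$ is non-decreasing in $a$.

We claim that $U_i(3b,b)\leq b$. Let $x:=x_i(3b,b)$ and $p:=p_i(3b,b)$. Give buyer $i$ the valuation $z\mapsto Vz$ and the budget $B$, where $V>B>p$, and keep the other buyer at type $b$. Buyer $i$ can afford to report type $3b$. By IC and the nonnegativity of payments, she receives at least $x-p/V$. Hence
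\[
\LWM\leq B+b(1-x+p/V),\qquad \LWO\geq B+b(1-B/V).
\]
Letting $V\to\infty$ and then $B\downarrow p$ gives $3(p+b-bx)\geq2(p+b)$. Thus, $3bx-p\leq b$, as claimed.

Let $\theta:=3/2$. For $r\in\{-2,-1,0,1,2\}$, define
\[
\xi_r:=\lim_{T}\frac1{2T}\sum_{j=1}^{T}\sum_{i=1}^{2}x_i(\theta^{j+r},\theta^{j}),
\]
where $T\to\infty$ along a subsequence on which all five limits exist. Monotonicity gives $\xi_{-2}\leq\xi_{-1}\leq\xi_0$. Apply (\ref{eq:convex}) to consecutive terms of $\frac49b,\frac23b,b,\frac32b,\frac94b,3b$, and use $U_i(\frac49b,b)\geq0$ and $U_i(3b,b)\leq b$. Dividing by $b$ and averaging over $i$ and $b=\theta^j$, we obtain
\begin{equation}\label{eq:sum}
\tfrac29\xi_{-2}+\tfrac13\xi_{-1}+\tfrac12\xi_0+\tfrac34\xi_1+\tfrac34\xi_2\leq1 .
\end{equation}
For $r\in\{0,1,2\}$, the LW guarantee at the types $\theta^{j+r}$ and $\theta^j$ reads
\[
x_i(\theta^{j+r},\theta^j)+\theta^{-r}x_{3-i}(\theta^j,\theta^{j+r})\geq\tfrac23 .
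\]
A shift of $j$ by $r$ does not affect the limits, so $\xi_r+\theta^{-r}\xi_{-r}\geq\frac23$. That is, $\xi_0\geq\frac13$, $\xi_1\geq\frac23-\frac23\xi_{-1}$ and $\xi_2\geq\frac23-\frac49\xi_{-2}$. The left-hand side of (\ref{eq:sum}) is therefore at least
\[
1+\tfrac12\xi_0-\tfrac16\xi_{-1}-\tfrac19\xi_{-2}\geq1+\tfrac29\xi_0>1,
\]
which is a contradiction.
\end{proof}

\section{Beyond Polymatroids and Concave Valuations}
\subsection{Divisible Goods under Convex Constraints}
Let $\mathcal X\subseteq\mathbb R^N_+$ be nonempty, compact, convex and down-closed. The last condition means that $0\leq u'\leq u\in\mathcal X$ implies $u'\in\mathcal X$. Let each $v_i:\mathbb R_+\to\mathbb R_+$ be continuous and concave.

\begin{theorem}\label{thm:convex}
In this environment, there is a deterministic truthful mechanism with $\LWM\geq\LWO/\lambda$.
\end{theorem}

We follow Section~3, with VCG prices in place of clinching prices. No price grid is needed. The mechanism solves convex programs exactly, and we make no claim about its running time.

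We write $\psi^+$ and $\psi^-$ for the right and left derivatives of a function $\psi$. The {\it virtual valuation} of buyer $i$ is
\[
w_i(z):=\int_0^z\min\bigl(v_i^+(t),\phi B_i/t\bigr)\,dt .
\]
It is finite, continuous, concave and non-decreasing. Its derivatives are
\begin{equation}\label{eq:w}
w_i^{\pm}(z)=\min\bigl(v_i^{\pm}(z),\phi B_i/z\bigr)\quad(z>0),\qquad w_i^+(0)=v_i^+(0)\in[0,\infty].
\end{equation}
Let $q_i:=\max_{u\in\mathcal X}u_i$. For $z\in[0,q_i]$, let
\[
W_i(z):=\max\Bigl\{\sum_{j\neq i}w_j(u_j)\Bigm| u\in\mathcal X,\ u_i=z\Bigr\},\qquad C_i(z):=W_i(0)-W_i(z).
\]
The function $W_i$ is concave by convexity of $\mathcal X$, non-increasing by down-closedness, and upper semicontinuous by compactness. Hence $C_i$ is convex, non-decreasing and continuous. The menu of buyer $i$ offers each $z\in[0,q_i/\lambda]$ at the price
\[
\Pi_i(z):=C_i(\lambda z)/\lambda .
\]
It contains $(0,0)$ and does not depend on her report.

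Let $y$ be the lexicographically smallest maximizer of $\sum_i w_i(y_i)$ over $\mathcal X$. The mechanism gives buyer $i$ the smallest maximizer $x_i$ of $v_i-\Pi_i$ over the compact set
\[
Z_i:=\{z\in[y_i/\lambda,\,q_i/\lambda]\mid\Pi_i(z)\leq B_i\},
\]
and charges her $\Pi_i(x_i)$. Since $y_i$ maximizes $w_i-C_i$ over $[0,q_i]$, we have
\begin{equation}\label{eq:foc}
C_i^-(y_i)\leq w_i^-(y_i)\ \text{ if }y_i>0,\qquad w_i^+(y_i)\leq C_i^+(y_i)<\infty\ \text{ if }y_i<q_i .
\end{equation}

\begin{lemma}\label{lem:convex}
The set $Z_i$ is nonempty, $x_i$ maximizes the utility of buyer $i$ over her whole menu, and $y_i/\lambda\leq x_i\leq y_i$.
\end{lemma}
\begin{proof}
We omit the subscript $i$. The first two claims are clear if $y=0$, so let $y>0$. By (\ref{eq:w}) and (\ref{eq:foc}),
\[
\Pi(y/\lambda)=C(y)/\lambda\leq y\,C^-(y)/\lambda\leq\phi B/\lambda\leq B .
\]
Thus, $y/\lambda\in Z$. For $z<y/\lambda$, we have
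\[
\Pi(y/\lambda)-\Pi(z)\leq C^-(y)(y/\lambda-z)\leq v^-(y)(y/\lambda-z)\leq v(y/\lambda)-v(z).
\]
Hence no quantity below $y/\lambda$ is better than $y/\lambda$, which proves the second claim.

Now let $y\geq0$, and suppose that $x>y$. Then $y<q$, and $\kappa:=C^+(y)\geq w^+(y)$ by (\ref{eq:foc}). If $\kappa\geq v^+(y)$, then
\[
\Pi(x)-\Pi(y)=\frac{C(\lambda x)-C(\lambda y)}{\lambda}\geq\kappa(x-y)\geq v(x)-v(y).
\]
Since $y\in Z$, this contradicts the choice of $x$ as the smallest maximizer. If $\kappa<v^+(y)$, then $w^+(y)<v^+(y)$. By (\ref{eq:w}), this forces $y>0$ and $\kappa\geq\phi B/y$. Then
\[
\Pi(x)\geq\frac{\kappa(\lambda x-y)}{\lambda}>\kappa y\Bigl(1-\frac1\lambda\Bigr)=\frac{\kappa y}{\phi}\geq B,
\]
which contradicts $x\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By Lemmas~\ref{lem:menu} and~\ref{lem:convex}, the mechanism is truthful and $x\in\mathcal X$. Fix $o\in\mathcal X$. Let $\pi_i:=w_i^+(y_i)$ if $o_i>y_i$, let $\pi_i:=w_i^-(y_i)$ if $o_i<y_i$, and let $\pi_i:=0$ otherwise. These numbers are finite by (\ref{eq:w}) and (\ref{eq:foc}). The function $t\mapsto\sum_iw_i(y_i+t(o_i-y_i))$ on $[0,1]$ is maximized at $t=0$. Its right derivative there gives $\sum_i\pi_i(o_i-y_i)\leq0$. Thus, it suffices to prove for each buyer, omitting the subscript, that
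\[
\ell(o)\leq\lambda\ell(x)+\pi(o-y).
\]
By Lemma~\ref{lem:convex} and (\ref{eq:scale}), we have $\ell(y)\leq\lambda\ell(x)$ and $v(y)\leq\lambda v(x)$. This settles the case $o=y$.

Case 1: $o>y$. We have $\ell^+(y)\leq v^+(y)$, and also $\ell^+(y)\leq\ell(y)/y\leq B/y$ if $y>0$. Hence $\ell^+(y)\leq\pi$, and $\ell(o)\leq\ell(y)+\pi(o-y)\leq\lambda\ell(x)+\pi(o-y)$.

Case 2: $o<y$ and $v(x)<B$. Since $\pi\leq v^-(y)$, we have $\ell(o)+\pi(y-o)\leq v(y)\leq\lambda v(x)=\lambda\ell(x)$.

Case 3: $o<y$ and $v(x)\geq B$. Since $\pi\leq\phi B/y$, we have $\ell(o)+\pi(y-o)\leq B+\phi B=\lambda\ell(x)$.
\end{proof}

\subsection{Multi-Unit Auctions with Subadditive Valuations}
We now sell either $m$ identical indivisible units or one unit of a divisible good, with no further constraint. The valuations need not be concave or continuous.

\begin{theorem}\label{thm:subadd}
In both multi-unit environments, the following holds:
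\begin{itemize}
\item[(i)] For subadditive valuations, there is a deterministic truthful mechanism with ratio $3\gamma^2$.
\item[(ii)] For arbitrary non-decreasing valuations, there is a universally truthful mechanism whose expected LW is at least $\LWO/(4\gamma^2)$.
\end{itemize}
\end{theorem}

We describe the mechanism for $m$ indivisible units, and reduce the divisible case to it at the end. Let $s:=\lceil m/2\rceil$ be the purchase limit. For $c\in\Gamma$, let $D_i(c)$ be the smallest maximizer of $v_i(z)-cz$ over all $z\in\{0,1,\ldots,s\}$ with $cz\leq B_i$. Define
\begin{equation}\label{eq:entry}
c_i:=\min\Bigl\{c\in\Gamma\Bigm|\sum_{j<i}D_j(c)+\sum_{j>i}D_j(\gamma c)\leq m-s\Bigr\}.
\end{equation}
This is the first clinching price $c_i(1)$ of (\ref{eq:price}), for the demands $D_j$ and a supply of $m-s+1$ units.

\begin{algorithm}[ht]
\caption{Sale at the First Clinching Price}\label{alg:first}
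\begin{algorithmic}[1]
\FOR{$i=1,2,\ldots,n$}
\STATE Compute $c_i$ by (\ref{eq:entry}).
\STATE Give $x_i:=D_i(c_i)$ units to buyer $i$ and charge $p_i:=c_ix_i$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The minimum in (\ref{eq:entry}) exists by part (i) of the next lemma. Part (ii) is a variant of an inequality of Fotakis et al.~\cite{FLP} for budget-constrained demands.

\begin{lemma}\label{lem:demand}
The following holds:
\begin{itemize}
\item[(i)] $D_i(c)$ is non-increasing in $c$, equals $D_i(0)$ for all small $c$, and is zero for all large $c$.
\item[(ii)] Let $z:=D_i(c)$. Then $cz\leq\ell_i(z)$. If $\ell_i(z)<B_i$, then $\ell_i(a)-ca\leq\ell_i(z)-cz$ for all $a\in\{0,1,\ldots,s\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose that $c<c'$ and $z:=D_i(c)<z':=D_i(c')$. Both quantities are affordable at both prices. Since $z'$ is the smallest maximizer at $c'$, we have $v_i(z')-v_i(z)>c'(z'-z)>c(z'-z)$. This contradicts the optimality of $z$ at $c$. For small $c$, the quantity $D_i(0)$ is affordable, strictly better than every smaller quantity, and at least as good as every larger one. For $c>B_i$, only zero is affordable.

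(ii) We have $cz\leq B_i$, and $v_i(z)-cz\geq0$ by comparison with zero. Suppose that $\ell_i(z)<B_i$, so that $\ell_i(z)=v_i(z)$. If $ca\leq B_i$, then $\ell_i(a)-ca\leq v_i(a)-ca\leq v_i(z)-cz$. Otherwise, $\ell_i(a)-ca<0\leq v_i(z)-cz$.
\end{proof}

\begin{proposition}\label{prop:first}
For arbitrary non-decreasing valuations, Algorithm~\ref{alg:first} is truthful and sells at most $m$ units.
\end{proposition}
\begin{proof}
The price $c_i$ is independent of the report of $i$, so Lemma~\ref{lem:menu} applies. Among the buyers with the lowest price, let $i$ have the largest index. Then $c_j\geq c_i$ for $j<i$, and $c_j\geq\gamma c_i$ for $j>i$. By Lemma~\ref{lem:demand}~(i) and (\ref{eq:entry}),
\[
\sum_{j\neq i}x_j\leq\sum_{j<i}D_j(c_i)+\sum_{j>i}D_j(\gamma c_i)\leq m-s .
\]
Since $x_i\leq s$, we obtain $x(N)\leq m$.
\end{proof}

The next lemma takes the place of the tight sets lemma. It describes the last moment of the ascending auction at which the total demand exceeds $m-s$.

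\begin{lemma}\label{lem:clearing}
There are $c\in\Gamma$ and $\pi_i\in\{c,\gamma c\}$ for $i\in N$ such that
\[
c_i\leq\pi_i\ \ (i\in N),\qquad\sum_{i\in N}D_i(\gamma c)\leq m-s,\qquad\sum_{i\in N}\pi_iD_i(\pi_i)\geq c\,(m-s+1).
\]
\end{lemma}
\begin{proof}
If $\sum_iD_i(0)\leq m-s$, then every $c_i$ is zero, and we take $c=0$. Otherwise, let $c>0$ be the largest element of $\Gamma$ with $\sum_iD_i(c)>m-s$. It exists by Lemma~\ref{lem:demand}~(i). For $t=0,1,\ldots,n$, let
\[
E_t:=\sum_{j\leq t}D_j(c)+\sum_{j>t}D_j(\gamma c).
\]
Then $E_0\leq m-s<E_n$. Let $t$ be the smallest index with $E_t>m-s$. Set $\pi_i:=c$ for $i\leq t$ and $\pi_i:=\gamma c$ for $i>t$. At the price $\pi_i$, the sum in (\ref{eq:entry}) is at most $E_{i-1}$ if $i\leq t$, and at most $E_0$ if $i>t$. Both bounds are at most $m-s$, so $c_i\leq\pi_i$. Finally, $\sum_i\pi_iD_i(\pi_i)\geq cE_t\geq c(m-s+1)$.
\end{proof}

\begin{lemma}\label{lem:compare}
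Let $L$ be the LW of Algorithm~\ref{alg:first}, and let $M:=\max_i\ell_i(m)$. Suppose that $o\in\{0,1,\ldots,m\}^N$ satisfies $o(N)\leq\gamma m$ and has at most one coordinate larger than $s$. Then
\[
\sum_{i\in N}\ell_i(o_i)\leq M+3\gamma^2L .
\]
If the valuations are subadditive, then the term $M$ can be dropped.
\end{lemma}
\begin{proof}
Take $c$ and $\pi$ from Lemma~\ref{lem:clearing}. Let $z_i:=D_i(\pi_i)$, $R_i:=\pi_iz_i$ and $L_i:=\ell_i(z_i)$. By Lemma~\ref{lem:demand} and $c_i\leq\pi_i$, we have $R_i\leq L_i\leq\ell_i(x_i)$. Since $m\leq2(m-s+1)$,
\[
\sum_{i\in N}\pi_io_i\leq\gamma^2cm\leq2\gamma^2\sum_{i\in N}R_i .
\]
Therefore, $\sum_i\ell_i(o_i)\leq\sum_iG_i$, where $G_i:=\ell_i(o_i)-\pi_io_i+2\gamma^2R_i$. We bound each $G_i$.

Case 1: $L_i=B_i$ or $o_i\leq s$. Then $\ell_i(o_i)-\pi_io_i\leq L_i$. This is immediate if $L_i=B_i$, and follows from Lemma~\ref{lem:demand}~(ii) otherwise. Hence $G_i\leq L_i+2\gamma^2R_i\leq3\gamma^2L_i$.

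Case 2: $L_i<B_i$ and $o_i>s$. At most one buyer is in this case, and for her $G_i\leq M+2\gamma^2L_i$. If $v_i$ is subadditive, then $\ell_i(o_i)\leq\ell_i(s)+\ell_i(o_i-s)$, where $o_i-s\leq s$. Applying Lemma~\ref{lem:demand}~(ii) to both parts gives
\[
G_i\leq2(L_i-R_i)+2\gamma^2R_i\leq2\gamma^2L_i .
\]
Summing over $i$ proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subadd}]
For indivisible units, every feasible allocation $o$ meets the assumptions of Lemma~\ref{lem:compare}, because $s\geq m/2$.

For a divisible good, choose an even integer $m\geq n/(\gamma-1)$. Cut the good into $m$ equal units, and run Algorithm~\ref{alg:first} with the valuations $k\mapsto v_i(k/m)$. Given a feasible allocation $x^*$, let $o_i:=\lceil mx^*_i\rceil$. Then $o_i\leq m$ and $o(N)\leq m+n\leq\gamma m$. Moreover, $o_i>s=m/2$ implies $x_i^*>1/2$, which holds for at most one buyer. Rounding up does not decrease any liquid value, so Lemma~\ref{lem:compare} also bounds the LW of $x^*$.

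In both environments, we thus have $\LWO\leq3\gamma^2L$ for subadditive valuations. Together with Proposition~\ref{prop:first}, this proves (i). For arbitrary valuations, we have $\LWO\leq M+3\gamma^2L$.

For (ii), we follow Lu and Xiao~\cite{LX} in mixing with an auction for the whole supply. Consider Algorithm~\ref{alg:first} with the whole supply treated as one unit, so that $m=s=1$. It is truthful by Proposition~\ref{prop:first}. Let $c$ be given by Lemma~\ref{lem:clearing} for this instance. By Lemmas~\ref{lem:demand} and~\ref{lem:clearing}, the LW of this auction is at least $\sum_i\pi_iD_i(\pi_i)\geq c$. Nobody demands the unit at the price $\gamma c$, so $M\leq\gamma c$. Now run this auction with probability $1/4$, and the original Algorithm~\ref{alg:first} with probability $3/4$. The expected LW is at least
\[
\frac{M}{4\gamma}+\frac{3L}{4}\geq\frac{M+3\gamma^2L}{4\gamma^2}\geq\frac{\LWO}{4\gamma^2}.\qedhere
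\]
\end{proof}

\section{Concluding Remarks}
We have shown that deterministic truthful auctions can guarantee a constant fraction of the optimal LW with private budgets. For polymatroids, allowing private budgets and concave valuations raises the ratio $2$ of the polyhedral clinching auction~\cite{Sato,HS} to at most $2.619$. Our mechanisms may leave goods unsold and are not Pareto optimal. By~\cite{DLN}, giving up Pareto optimality is unavoidable.

Three questions remain. First, the optimal deterministic ratio for concave valuations of a divisible good lies between $3/2$ and $(3+\sqrt5)/2$, and we do not know its value. Second, we do not know whether the lottery in Theorem~\ref{thm:subadd}~(ii) is necessary. By Lemma~\ref{lem:compare}, the only obstacle for Algorithm~\ref{alg:first} is a single buyer who needs more than half of the supply. Third, our results do not cover subadditive valuations under a general polymatroid constraint. Proposition~\ref{prop:sandwich} uses concavity, while Proposition~\ref{prop:first} uses the fact that there is only one supply constraint.

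\end{document}
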